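\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[plain]{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Near-Optimal Approximation of Robust Stable Marriages\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable marriage markets with $n$ agents on each side in which the agents report only partial orders. A robust matching is one that minimizes the number of blocking pairs under the worst completion of these orders. Menon and Larson showed that this objective is NP-hard to approximate within $n^{1-\epsilon}$. They gave an $\Oh(n)$-approximation for one restricted class of preferences and asked for a near-tight approximation in general.

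We give such an approximation in quasi-polynomial time. For every fixed $\epsilon>0$ and arbitrary partial orders, a deterministic quasi-polynomial-time algorithm achieves the factor $\Oh(n^{1+\epsilon})$. It rests on an $\Oh(n^{\epsilon})$-approximation for deleting the fewest agents so that a super-stable matching exists, for which they also asked for general results. Both results extend to incomplete lists and to roommates markets.

We then determine how the achievable factor depends on the fraction $\delta=n^{-\alpha}$ of missing pairwise comparisons. Unless NP has quasi-polynomial-time algorithms, the best factor in quasi-polynomial time is $\min\{n,n^3\delta\}$, up to an arbitrarily small constant in the exponent. The algorithm rounds a Sherali--Adams relaxation by repeatedly combining independently conditioned copies of its solution.
\end{abstract}

\section{Introduction}

In the stable marriage problem \cite{gale62}, each of $n$ men and $n$ women ranks the other side, and one seeks a matching with no blocking pair. In a large market the designer rarely sees complete rankings. What is reported is a partial order for each agent, and the true ranking may be any of its linear extensions. A matching that is stable for all of these extensions is called \emph{super-stable} \cite{irv94}. One can be found efficiently when it exists, but a single tie can destroy existence.

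Menon and Larson \cite{ml18} proposed choosing a matching whose number of blocking pairs, in the worst case over the extensions, is as small as possible. They asked how a designer can find such a matching, and how the attainable quality depends on the amount of missing information. In this paper we answer both questions for quasi-polynomial-time algorithms, up to factors of $n^{\epsilon}$.

\subsection{How close to the most robust matching can one get?}

Let $\delta$ be the fraction of pairwise comparisons that the reports leave undetermined. Menon and Larson showed that, for strict weak orders, breaking ties arbitrarily gives an $\Oh(\min\{n^3\delta,n^2\sqrt{\delta}\})$-approximation. They also showed that a factor of $(n\sqrt\delta)^{1-\epsilon}$ is NP-hard to achieve. For constant $\delta$ these bounds leave the exponent anywhere between $1$ and $2$. They closed the gap only when the ties are on one side of the market and at the bottom of the lists.

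For the general case they pointed to a second problem, that of deleting the fewest agents so that the remaining ones have a perfect super-stable matching. An agent belongs to only $n$ pairs, so a $\rho$-approximation for deletion gives an $\Oh(\rho n)$-approximation for robust matching. We carry out this plan with $\rho=\Oh(n^{\epsilon})$.

\subsection{How does one decide whom to delete?}

Deleting one agent can set off a chain of rejections that changes everybody's partner. It is therefore hard to judge a deletion locally. Our algorithm starts from a Sherali--Adams relaxation, whose solution behaves like a random matching as long as one looks at only polylogarithmically many Boolean variables at a time. Conditioning on a few variables removes correlations that are spread over a large part of the market. It does not suffice when the market has many loosely connected parts, because each part needs its own conditioning.

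We therefore make many independent copies of the solution and condition each copy on the part for which it will be responsible. We then merge the copies by a rule that preserves all stability constraints. A round of this kind divides the total covariance by a large power of $\log n$, and multiplies the expected number of deleted agents by only $\Oh(\log^2 n)$. After $\Oh(\epsilon\log n/\log\log n)$ rounds the solution is almost integral.

The delicate point is that merging can leave an agent unmatched even when he is matched in every copy. We bound this loss by a quadratic form in the solution. A counting argument, valid for arbitrary partial orders, bounds that form by the expected number of deleted agents.

\subsection{Our Contributions}

All of our algorithms are deterministic and allow arbitrary strict partial orders.

\begin{itemize}
\item We give an $\Oh(n^{1+\epsilon})$-approximation for robust matching and an $\Oh(n^\epsilon)$-approximation for the deletion problem, in time $2^{(\log n)^{\Oh(1/\epsilon)}}$. In time $2^{\Oh(n^\epsilon)}$ the factors become $n(\log n)^{\Oh(1/\epsilon)}$ and $(\log n)^{\Oh(1/\epsilon)}$ (Theorems~\ref{thm:delete} and~\ref{thm:minimax}). In particular, no NP-hardness result with an exponent above $1$ is possible for robust matching, unless NP has quasi-polynomial-time algorithms.

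\item We extend these guarantees to incomplete lists, another question raised in \cite{ml18}, and to non-bipartite markets. With lists of length at most $\Delta$, the factor for super-blocking pairs is $\Oh(\Delta n^\epsilon)$ (Theorem~\ref{thm:general}).

\item We determine the trade-off between missing information and approximability. For $\delta=n^{-\alpha}$ with $0\le\alpha<3$, the optimal exponent is $\min\{1,3-\alpha\}$ (Theorem~\ref{thm:tradeoff}). The lower bound holds even if all ties are on one side and have length two.
\end{itemize}

Our running times are not polynomial. Whether the factor $n^{1+\epsilon}$ can be reached in polynomial time is not settled here.

\subsection{Related Work}

The closest work is that of Menon and Larson \cite{ml18}, who introduced both problems. For their restricted class of preferences they gave a $2$-approximation for deletion, building on Tan's algorithm for roommates with strict lists \cite{tan90}. Kamiyama \cite{kam24} showed that deleting agents to obtain a super-stable matching is polynomially solvable when only one side may be deleted, and NP-complete when each side has its own budget. Other approaches to incomplete preference information include elicitation \cite{dru13}, matchings that are optimal under all completions \cite{ras14}, and probabilistic models \cite{aziz16}.

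Minimizing the number of blocking pairs has been studied for roommates \cite{abr05} and for maximum-size marriages \cite{biro10}. Chen, Roy and Simola \cite{chen25} prove parameterized inapproximability for both. Our hardness proof uses the cycle gadget of Hamada, Iwama and Miyazaki \cite{hamada16}, as does the one in \cite{ml18}. The new part is a way of enforcing short lists with very few ties.

Two classical ideas enter our encoding. The first is that stable and super-stable matchings have a 2-SAT structure \cite{feder92,fim07}. The second is the quadratic identity behind the self-duality of the stable matching polytope \cite{rrv93,ts98}, extended to ties by Hu and Garg \cite{hg21}. Claim~\ref{clm:quadratic} is a version of it that tolerates deleted agents.

The conditioning step (Lemma~\ref{lem:conditioning}) is the correlation rounding of Barak, Raghavendra and Steurer \cite{brs11} and Raghavendra and Tan \cite{rt12}. Combining it with a way of breaking an instance into parts follows the spirit of \cite{abs15,hst20}. Those algorithms discard the constraints between parts, whereas we must preserve every stability constraint. Rounding through operations that preserve constraints is studied in \cite{bcr15}. Our merging rule resembles the tribes function \cite{bl85}, with priorities as in \cite{kt02}.

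\section{Preliminaries}

A \emph{market} is a simple graph $G=(V,E)$ in which each agent $v\in V$ has a strict partial order $\succ_v$ on the edges containing $v$. A \emph{marriage instance} is a market whose graph is complete bipartite with $n$ men and $n$ women. A \emph{completion} replaces each order by a linear extension. For a matching $\M$, we write $\M(v)$ for the edge of $\M$ at $v$, and call $v$ \emph{uncovered} if there is none.

\begin{definition}[super-blocking pair]
An edge $e\notin\M$ is a super-blocking pair of $\M$ if it has no covered endpoint $v$ with $\M(v)\succ_v e$. A matching is super-stable if it has no super-blocking pair. It is internally super-stable if each of its super-blocking pairs has an uncovered endpoint.
\end{definition}

If a marriage instance has $\Lambda$ incomparable pairs of alternatives, summed over all agents, then its amount of missing information is $\Lambda/\big(2n\binom n2\big)=\Lambda/(n^2(n-1))$.

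\subsection{What problems do we consider?}

\begin{problem}[$\delta$-minimax-matching]
Given a marriage instance with missing information at most $\delta$, find a perfect matching that minimizes the maximum, over all completions, of the number of blocking pairs.
\end{problem}

As shown in \cite{ml18}, this maximum equals the number of super-blocking pairs. Indeed, a pair that blocks in some completion is super-blocking. Conversely, let each agent rank first all the edges that are not strictly worse than his own, with his own edge last among them. In this completion all super-blocking pairs block. We use this form of the objective from now on.

\begin{problem}[min-delete-super-stable-matching]
Given a market, find an internally super-stable matching with the fewest uncovered agents. Equivalently, delete the fewest agents so that the rest have a perfect super-stable matching.
\end{problem}

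\subsection{What relaxation do we use?}

A \emph{system} consists of $N\ge2$ Boolean variables, a set of \emph{clauses} $a\Rightarrow b$, and a set of \emph{triples} $(a;b,c)$. Here $a,b,c$ are literals, not necessarily distinct, so $a\Rightarrow\neg a$ forces $a$ to be false. An assignment is \emph{feasible} if it satisfies every clause. It \emph{violates} $(a;b,c)$ if $a$, $b$ and $c$ are all true, and its cost is the number of violated triples. We only consider systems that have a feasible assignment.

A \emph{pseudo-distribution of level $L$} is a family $\mu$ of distributions, one on the assignments of each set of at most $L$ variables. The distributions must agree on common variables, and each clause must hold with probability $1$. We write $\mu[\cdot]$ for probabilities. Conditioning on an event of positive probability that involves $j$ variables gives a pseudo-distribution of level $L-j$. Define
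\[
\cost(\mu)=\sum_{(a;b,c)}\mu[a\wedge b\wedge c],\qquad
\cross(\mu)=\sum_{(a;b,c)}\mu[a\wedge b]\,\mu[a\wedge c].
\]
Minimizing $\cost(\mu)$ at level $L$ is a linear program of size $N^{\Oh(L)}$, the Sherali--Adams relaxation \cite{sa90}. Its value is at most the cost of any feasible assignment.

\begin{definition}[tame system]
For $\kappa\ge1$, a system is $\kappa$-tame if $\cross(\mu)\le\kappa\cost(\mu)$ for every pseudo-distribution $\mu$ of level $5$.
\end{definition}

We will need the following standard fact \cite{brs11,rt12}. Let $K\ge1$ be an integer, let $\nu$ have level at least $K+4$, and let $R$ be a set of variables. A \emph{random conditioning of $\nu$ on $R$} is obtained as follows. Choose $j$ uniformly from $\{0,\dots,K-1\}$, and choose $j$ variables independently and uniformly from $R$. Sample their joint value from $\nu$ and condition on it. If $R$ is empty, do nothing.

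\begin{lemma}\label{lem:conditioning}
Let $\tilde\nu$ be a random conditioning of $\nu$ on $R$. Then $\E\,\tilde\nu[\mathcal A]=\nu[\mathcal A]$ for every event $\mathcal A$ on at most five variables. Moreover, for every variable $X$,
\[
\E\sum_{Y\in R}|\Cov_{\tilde\nu}(X,Y)|\le\frac{|R|}{4\sqrt K}.
\]
\end{lemma}

\begin{proof}
The first statement is the law of total probability. For the second, assume that $R\ne\emptyset$. Revealing a bit $Y$ lowers the expected variance of $X$ by $\Cov(X,Y)^2/\Var(Y)\ge4\Cov(X,Y)^2$, where a deterministic $Y$ contributes $0$. Over $K$ successive random revelations the total decrease is at most $\Var_\nu(X)\le1/4$. Hence, for a uniform $j$ and a uniform $Y\in R$, we have $\E\Cov_{\tilde\nu}(X,Y)^2\le1/(16K)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Rounding tame systems}\label{sec:rounding}

In this section we show how to approximate the minimum cost of a tame system. Matchings play no role until Section~\ref{sec:matching}. Let $r\ge2$ be the least integer such that
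\begin{equation}\label{eq:r}
6rN^3(35/36)^{r-1}\le1/100,
\end{equation}
so that $r=\Oh(\log N)$. We measure the distance from an integral solution by the total covariance
\[
\Phi(\mu)=\sum_{X,Y}|\Cov_\mu(X,Y)|,
\]
where the sum is over all ordered pairs of variables, including $X=Y$.

Algorithm~\ref{algo} works with $Nr$ \emph{copies} $(t,i)$, where $1\le t\le N$ and $1\le i\le r$. The copies with first index $t$ form \emph{block} $t$. Given a value of a variable in each copy, a block is \emph{unanimous} on that variable if its $r$ values agree.

\begin{algorithm}[t]
\noindent\fbox{\begin{minipage}{0.97\linewidth}\small
\textbf{Procedure} refine$(\mu)$, where $\mu$ has level $L\ge K+5$
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item For each variable choose a literal of probability at least $1/2$. List these literals as $\sigma_1,\dots,\sigma_N$ in non-increasing order of probability. Let $\nu_t$ be $\mu$ conditioned on $\sigma_t$.
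\item Let $B$ be the set of variables $X$ with $1/3<\mu[X]<2/3$. Let $R_t$ be the set of variables in $B$ that have a literal of $\nu_t$-probability at least $35/36$.
\item Independently for each copy $(t,i)$, let $\nu_{t,i}$ be a random conditioning of $\nu_t$ on $R_t$. (Lemma~\ref{lem:derandomize} makes these choices deterministically.)
\item Return the family $\mu'$ defined as follows on each set $S$ of at most $L-K$ variables. Draw an assignment of $S$ from $\nu_{t,i}$ for each copy, independently. Give each variable of $S$ its value in the \emph{first block that is unanimous on it}.
\end{enumerate}
\textbf{Main}
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Let $T=\lceil4\log(25N^2)/\log K\rceil$. Compute a minimum-cost pseudo-distribution $\mu$ of level $5+KT$.
\item Repeat $T$ times: $\mu\leftarrow\text{refine}(\mu)$.
\item Give each variable its more probable value under $\mu$.
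\end{enumerate}
\end{minipage}}
\caption{The rounding algorithm, with parameter $K$.}\label{algo}
\end{algorithm}

\begin{theorem}\label{thm:rounding}
Let $K\ge(144r)^4$ be an integer and let $T=\lceil4\log(25N^2)/\log K\rceil$. On a $\kappa$-tame system, Algorithm~\ref{algo} runs in deterministic time $N^{\Oh(KT)}$. It returns a feasible assignment whose cost is at most $2(2400\kappa r^2)^T$ times the minimum.
\end{theorem}

\begin{proof}
We use four lemmas about one call of refine, which are proved in Sections~\ref{sec:valid}--\ref{sec:derandomize}. Expectations are over the random choices in its third step.

\begin{lemma}\label{lem:valid}
For every outcome, $\mu'$ is a pseudo-distribution of level $L-K$.
\end{lemma}

\begin{lemma}\label{lem:cost}
$\E\cost(\mu')\le48r\cost(\mu)+1120r^2\cross(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:covariance}
The random variable $\Psi$ defined in \eqref{eq:psi} below satisfies $\Phi(\mu')\le\Psi$ and $\E\Psi\le72r\,\Phi(\mu)/\sqrt K+1/100$.
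\end{lemma}

\begin{lemma}\label{lem:derandomize}
One can deterministically find an outcome for which $\cost(\mu')\le2\,\E\cost(\mu')$ and $\Psi\le2\,\E\Psi$. All $T$ calls together take time $N^{\Oh(KT)}$.
\end{lemma}

By these lemmas, tameness and the choice of $K$, each call satisfies
\[
\cost(\mu')\le2400\kappa r^2\cost(\mu),\qquad
\Phi(\mu')\le K^{-1/4}\,\Phi(\mu)+1/50.
\]
Initially $\Phi\le N^2$, and $K^{-1/4}\le1/2$. After $T$ calls we therefore have $\Phi\le K^{-T/4}N^2+1/25\le2/25$. In particular every variable has variance below $9/100$, so its more probable value has probability above $9/10$.

Consider the assignment that is returned. If $a\Rightarrow b$ is a clause and $a$ is true, then $\mu[b]\ge\mu[a]>9/10$, so $b$ is true. Thus the assignment is feasible. Each triple that it violates has $\mu[a\wedge b\wedge c]\ge7/10$. Its cost is therefore at most $\frac{10}{7}\cost(\mu)$ for the final $\mu$. Since the initial cost is at most the optimum, the theorem follows.
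\end{proof}

\subsection{Proof of Lemma~\ref{lem:valid}}\label{sec:valid}

Each $\nu_{t,i}$ is obtained by conditioning on at most $K$ variables, so it has level at least $L-K$. The literal $\sigma_t$ is true in all copies of block $t$. Hence every variable has a unanimous block, and $\mu'$ is well defined. The value of a variable depends only on its own values in the copies, so the distributions in $\mu'$ agree on common variables.

Let $a\Rightarrow b$ be a clause, which then holds in every copy. Suppose that $a$ is made true by block $t$. Then $b$ is true throughout block $t$. If $b$ were false throughout an earlier block, then $a$ would be false throughout that block too, contrary to the choice of $t$. So $b$ is made true. \qed

\subsection{Proof of Lemma~\ref{lem:cost}}\label{sec:cost}

The copies are conditioned independently, and each $\nu_{t,i}$ averages to $\nu_t$ by Lemma~\ref{lem:conditioning}. We may therefore compute expected probabilities in the \emph{plain experiment}, in which every copy $(t,i)$ is drawn independently from $\nu_t$. Note that $\nu_t[\mathcal A]\le2\mu[\mathcal A]$ for every event $\mathcal A$, because $\mu[\sigma_t]\ge1/2$.

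For a literal $z$, put $q_t(z)=\nu_t[z]$. Block $t$ is unanimous on $z$ with probability $\omega_t(z)=q_t(z)^r+(1-q_t(z))^r$. For $0\le s<t$, let $\rho_{s,t}(z)=\prod_{s<t'<t}(1-\omega_{t'}(z))$ be the probability that no block strictly between $s$ and $t$ is unanimous on $z$. Telescoping gives $\sum_{t>s}\rho_{s,t}(z)\omega_t(z)\le1$. The larger of $q_t(z)$ and $1-q_t(z)$ is at least $1/2$, so
\begin{equation}\label{eq:first}
\sum_{t>s}\rho_{s,t}(z)\Big(q_t(z)^{r-2}+(1-q_t(z))^{r-2}\Big)\le8\sum_{t>s}\rho_{s,t}(z)\,\omega_t(z)\le8.
\end{equation}

Fix a triple $(a;b,c)$ and suppose that it is violated. Let $t_z$ be the first block that is unanimous on $z$, and put $s=\min\{t_a,t_b\}$ and $t=\min\{t_a,t_c\}$. One of $a,b$ is true throughout block $s$. The other is not false throughout block $s$, since it would then be made false. Hence some copy $(s,i)$ satisfies $a\wedge b$. In the same way, some copy $(t,j)$ satisfies $a\wedge c$. We take a union bound over the following cases.

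\medskip\noindent\textbf{Case 1.} $(s,i)=(t,j)$. This copy satisfies $a\wedge b\wedge c$. For some $z\in\{a,b,c\}$, no earlier block is unanimous on $z$, and the other $r-1$ copies of block $s$ satisfy $z$. By \eqref{eq:first}, the probability of this case is at most
\[
\sum_{z}\sum_s r\cdot2\mu[a\wedge b\wedge c]\cdot\rho_{0,s}(z)\,q_s(z)^{r-1}\le48r\,\mu[a\wedge b\wedge c].
\]

\noindent\textbf{Case 2.} $s=t$ and $i\ne j$. The two copies are independent, and the same argument gives the bound
\[
\sum_z\sum_s r^2\cdot2\mu[a\wedge b]\cdot2\mu[a\wedge c]\cdot\rho_{0,s}(z)\,q_s(z)^{r-2}\le96r^2\mu[a\wedge b]\,\mu[a\wedge c].
\]

\noindent\textbf{Case 3.} $s<t$. Then $s=t_b$, and $t=t_z$ for some $z\in\{a,c\}$. Blocks are independent, so the probability is at most
\[
\sum_s r\cdot2\mu[a\wedge b]\,\rho_{0,s}(b)\,q_s(b)^{r-1}\sum_{z\in\{a,c\}}\sum_{t>s}r\cdot2\mu[a\wedge c]\,\rho_{s,t}(z)\,q_t(z)^{r-1}.
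\]
Applying \eqref{eq:first} twice bounds this by $512r^2\mu[a\wedge b]\,\mu[a\wedge c]$. The case $t<s$ is symmetric.

\medskip
Summing over the cases and over all triples proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:covariance}}\label{sec:covariance}

Fix an outcome of the conditionings. For a copy $\ell=(t,i)$ and a variable $X$, let $I_\ell(X)$ be the probability that no block before $t$ is unanimous on $X$ and that the other $r-1$ copies of block $t$ agree on $X$. This number does not depend on $\nu_\ell$.

\begin{claim}\label{clm:hybrid}
For all variables $X$ and $Y$,
\[
|\Cov_{\mu'}(X,Y)|\le\sum_\ell|\Cov_{\nu_\ell}(X,Y)|\cdot\min\{I_\ell(X),I_\ell(Y)\}.
\]
\end{claim}

\begin{proof}
Let $\xi$ and $\zeta$ list the values of $X$ and $Y$ in the copies. Let $F$ be the merging rule, with value $0$ on inputs that have no unanimous block. One copy at a time, replace the pair $(\xi_\ell,\zeta_\ell)$ by two independent bits with the same marginals. This takes $\E[F(\xi)F(\zeta)]$ to $\E F(\xi)\,\E F(\zeta)$, and it never changes the law of $\xi$ or the law of $\zeta$.

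Write $F(\xi)=F_0(\xi)+\xi_\ell D(\xi)$, where $F_0$ and $D$ do not depend on $\xi_\ell$. In absolute value, the step for $\ell$ changes the expectation by $|\Cov_{\nu_\ell}(X,Y)|\cdot|\E[D(\xi)D(\zeta)]|$. Now $|D|\le1$, and $D(\xi)$ is zero outside the event that defines $I_\ell(X)$. The same holds for $\zeta$ and $Y$, and the claim follows.
\end{proof}

For $X\notin B$, let $a_X$ be the literal of $X$ with $\mu[a_X]\ge2/3$. Define
\begin{equation}\label{eq:psi}
\Psi=\sum_{\ell=(t,i)}\ \sum_{X,Y\in R_t}|\Cov_{\nu_\ell}(X,Y)|\,I_\ell(X)
+2N\sum_{\ell=(t,i)}\ \sum_{X\in B\setminus R_t}I_\ell(X)
+2N\sum_{X\notin B}\mu'[\neg a_X].
\end{equation}
By Claim~\ref{clm:hybrid}, the first two terms bound the contribution to $\Phi(\mu')$ of the pairs inside $B$. The last term bounds the contribution of all other pairs, since $|\Cov_{\mu'}(X,Y)|\le\mu'[\neg a_X]$. Hence $\Phi(\mu')\le\Psi$. We now bound the expectation of each term.

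\medskip\noindent\textbf{The first term.} In the notation of Section~\ref{sec:cost},
\begin{equation}\label{eq:influence}
\E I_{(t,i)}(X)=\rho_{0,t}(X)\big(q_t(X)^{r-1}+(1-q_t(X))^{r-1}\big),
\end{equation}
so \eqref{eq:first} gives $\sum_\ell\E I_\ell(X)\le8r$.

Next, let $X,Y\in R_t$, and let $a,b$ be their literals of $\nu_t$-probability at least $35/36$. Then $\mu[a\wedge b]\ge\frac12\cdot\frac{34}{36}=\frac{17}{36}$. On the other hand $\mu[a]\mu[b]<\frac{16}{36}$, because $X,Y\in B$. So $|\Cov_\mu(X,Y)|\ge1/36$. It follows that
\[
|R_t|\le36\sum_Y|\Cov_\mu(X,Y)|\qquad\text{for every }X\in R_t.
\]
Since $I_\ell(X)$ is independent of $\nu_\ell$, Lemma~\ref{lem:conditioning} bounds the expectation of the first term by
\[
\sum_X\ \sum_{\ell=(t,i):\,X\in R_t}\E I_\ell(X)\,\frac{|R_t|}{4\sqrt K}\le\frac{8r\cdot36}{4\sqrt K}\,\Phi(\mu)=\frac{72r}{\sqrt K}\,\Phi(\mu).
\]

\noindent\textbf{The second term.} For $X\in B\setminus R_t$, equation \eqref{eq:influence} gives $\E I_{(t,i)}(X)\le2(35/36)^{r-1}$. The expectation of this term is therefore at most $4rN^3(35/36)^{r-1}$.

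\medskip\noindent\textbf{The third term.} For $X\notin B$ we have $a_X=\sigma_s$ for some $s$. This literal is made false only if it is false throughout some block $t<s$. For such $t$ the ordering gives $\mu[\sigma_t]\ge2/3$, and so $\nu_t[\neg a_X]\le1/2$. Thus $\E\mu'[\neg a_X]\le N2^{-r}$, and the expectation of this term is at most $2N^32^{-r}$.

\medskip
By \eqref{eq:r}, the last two bounds add up to at most $1/100$. \qed

\subsection{Proof of Lemma~\ref{lem:derandomize}}\label{sec:derandomize}

Let $Z=\cost(\mu')/\E\cost(\mu')+\Psi/\E\Psi$, where a summand with denominator zero is omitted because its numerator is always zero. Then $\E Z\le2$. We fix the conditionings one copy at a time, without ever increasing the conditional expectation of $Z$. Each copy has $N^{\Oh(K)}$ possible outcomes.

Probabilities under $\mu'$ on a set $S$ can be computed by scanning the copies in order. For each variable of $S$ we record whether it has been decided and how. If it has not, we record whether the current block has so far been all true, all false or mixed. This dynamic program has $2^{\Oh(|S|)}$ states, and the numbers $I_\ell(X)$ are computed in the same way.

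To obtain a conditional expectation, use $\nu_t$ for each copy $(t,i)$ that is not yet fixed. For such a copy $\ell$, also replace the factor $|\Cov_{\nu_\ell}(X,Y)|$ in \eqref{eq:psi} by its expectation. This is exact because the copies are conditioned independently.

Finally, we check the size of the numbers. The optimal solution of the linear program has a common denominator with $N^{\Oh(KT)}$ bits. Conditioning does not increase the common denominator, and merging multiplies its bit length by at most $Nr$. All numbers used in the $T$ calls therefore have $N^{\Oh(KT)}$ bits. \qed

\section{From tame systems to robust matchings}\label{sec:matching}

We now express the deletion problem as a system and prove that this system is tame. Throughout Sections~\ref{sec:encoding} and~\ref{sec:tame}, the market $G=(V,E)$ is arbitrary.

\subsection{Encoding internally super-stable matchings}\label{sec:encoding}

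For each agent $v$, fix a linear extension $e_1,\dots,e_d$ of $\succ_v$, with the best edge first. We suppress the dependence of $d$ and $e_j$ on $v$. We use the following variables, each shown with its intended meaning for a matching $\M$.
\begin{itemize}[itemsep=1pt]
\item $P_{v,e}$, for $e\ni v$: the agent $v$ is covered, and $e=\M(v)$ or $e\succ_v\M(v)$.
\item $C_{v,e}$, for $e\ni v$: the agent $v$ is covered, and $\M(v)\not\succ_v e$.
\item $A_{v,j}$, for $1\le j\le d+1$: the agent $v$ is covered, and $\M(v)=e_i$ for some $i\ge j$.
\end{itemize}
There are $N=6|E|+|V|$ variables. The clauses are listed below. In (C1)--(C3), $e=\{u,v\}$ is an edge with its endpoints taken in either order, and $g$ is an edge at $v$.
\begin{enumerate}[label=(C\arabic*),itemsep=1pt]
\item $P_{v,g}\Rightarrow P_{v,e}$ if $e\succ_v g$.
\item $P_{v,g}\Rightarrow C_{v,e}$ if $g\not\succ_v e$. This includes $g=e$.
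\item $C_{u,e}\Rightarrow\neg P_{v,g}$ if $g\ne e$ and $g\not\succ_v e$.
\item $A_{v,d+1}$ is false. For each $e_j=\{u,v\}$, we have $A_{v,j+1}\Rightarrow A_{v,j}$, $\ P_{v,e_j}\Rightarrow A_{v,j}$ and $A_{v,j+1}\Rightarrow\neg P_{u,e_j}$.
\end{enumerate}
Agent $v$ owns the triple $(\neg A_{v,1};\neg A_{v,1},\neg A_{v,1})$. For each $e_j=\{u,v\}$, he also owns the two triples
\[
(A_{v,j};\ \neg A_{v,j+1},\ \neg P_{v,e_j})\qquad\text{and}\qquad(\neg A_{v,j+1};\ A_{v,j},\ \neg P_{u,e_j}).
\]
We call $e=\{u,v\}$ \emph{selected} if $S_e:=P_{u,e}\wedge P_{v,e}$ holds. We say that $v$ is \emph{at position} $j\ge1$ if $A_{v,j}\wedge\neg A_{v,j+1}$ holds, and at position $0$ if $\neg A_{v,1}$ holds. By (C4), each agent is at exactly one position, and $S_{e_j}$ implies that $v$ is at position $j$.

\begin{lemma}\label{lem:encoding}
An internally super-stable matching with $k$ uncovered agents gives a feasible assignment of cost $k$. Conversely, the selected edges of a feasible assignment of cost $k$ form an internally super-stable matching with at most $k$ uncovered agents.
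\end{lemma}

\begin{proof}
Let $\M$ be internally super-stable, and give the variables their intended values. Clauses (C1) and (C2) follow from transitivity. Suppose that (C3) fails. Then $u$ and $v$ are covered and $\M(u)\not\succ_u e$. By (C2), also $\M(v)\not\succ_v e$. Hence $e\in\M$, and $P_{v,g}$ says that $g=e$ or $g\succ_v e$, a contradiction.

In (C4) only the last implication needs an argument. If $A_{v,j+1}$ holds, then $v$ is covered, $e_j\notin\M$ and $\M(v)\not\succ_v e_j$. If $P_{u,e_j}$ held as well, then $e_j$ would be a super-blocking pair with both endpoints covered. So the assignment is feasible. A covered agent violates none of his triples, and an uncovered agent violates only the first.

For the converse, the selected edges form a matching $\M$, because each agent is at a single position. Suppose that $e=\{u,v\}$ is a super-blocking pair with both endpoints covered. Then $P_{u,\M(u)}$ gives $C_{u,e}$ by (C2), and (C3) gives $\neg P_{v,\M(v)}$, a contradiction. Finally, an uncovered agent is either at position $0$ or at a position $j$ for which $e_j$ is not selected. In both cases he violates one of his triples.
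\end{proof}

\subsection{Why is the encoding tame?}\label{sec:tame}

\begin{proposition}\label{prop:tame}
For every market, the system above is $4$-tame.
\end{proposition}

\begin{proof}
Let $\mu$ have level $5$. For an edge $e=\{u,v\}$ and an agent $v$, put
\[
x_e=\mu[S_e],\qquad s_e=\mu[\neg P_{u,e}\wedge\neg P_{v,e}],\qquad x(v)=\sum_{e\ni v}x_e.
\]
For every agent $v$ and literal $z$, clauses (C4) give
\begin{equation}\label{eq:exclusive}
\sum_{j=1}^d\mu[S_{e_j}\wedge z]\le\sum_{j=1}^d\big(\mu[A_{v,j}\wedge z]-\mu[A_{v,j+1}\wedge z]\big)\le\mu[z].
\end{equation}
Each comparison here involves at most five variables. The same telescoping without $z$ shows that $x(v)\le1$. The heart of the proof is the following claim.

\begin{claim}\label{clm:quadratic}
$\sum_{e\in E}x_es_e\le\sum_{v\in V}(1-x(v))$.
\end{claim}

\begin{proof}
For $e\ni v$, let $\lambda_v(e)$ be the sum of $x_g$ over the edges $g$ with $e\succ_v g$. Let $\iota_v(e)$ be the sum of $x_g$ over the edges $g\ne e$ at $v$ that $v$ finds incomparable with $e$. For $e=\{u,v\}$, put
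\[
\tau_e=1-x_e-\lambda_u(e)-\lambda_v(e).
\]
By (C1) and \eqref{eq:exclusive} we have $\mu[P_{v,e}]\ge x_e+\lambda_v(e)$, and likewise for $u$. Hence
\[
s_e=1-\mu[P_{u,e}]-\mu[P_{v,e}]+x_e\le\tau_e.
\]
By (C2), (C3) and \eqref{eq:exclusive},
\[
\mu[C_{u,e}]\ge x_e+\lambda_u(e)+\iota_u(e),\qquad\mu[\neg C_{u,e}]\ge\lambda_v(e)+\iota_v(e).
\]
Adding these two inequalities gives $\iota_u(e)+\iota_v(e)\le\tau_e$.

Each comparable pair of edges at $v$ appears twice in the expansion of $x(v)^2$, so $x(v)^2=\sum_{e\ni v}x_e\big(x_e+2\lambda_v(e)+\iota_v(e)\big)$. Summing over all agents,
\[
\sum_v x(v)^2=\sum_{e=\{u,v\}}x_e\big(2-2\tau_e+\iota_u(e)+\iota_v(e)\big)\le\sum_e x_e(2-\tau_e)=\sum_v x(v)-\sum_e x_e\tau_e.
\]
Therefore $\sum_e x_es_e\le\sum_e x_e\tau_e\le\sum_v x(v)(1-x(v))\le\sum_v(1-x(v))$.
\end{proof}

Now fix $v$, and let $\pi_j$ be the probability that $v$ is at position $j$. Then $\sum_{j=0}^d\pi_j=1$ and $x_{e_j}\le\pi_j$, and
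\begin{equation}\label{eq:deficiency}
1-x(v)=\pi_0+\sum_{j=1}^d(\pi_j-x_{e_j}).
\end{equation}
Here $\pi_j-x_{e_j}$ is the probability that $v$ is at position $j$ and $e_j$ is not selected. So \eqref{eq:deficiency} is at most the contribution of $v$'s triples to $\cost(\mu)$. In particular $\sum_v(1-x(v))\le\cost(\mu)$.

By (C4), the two triples for $e_j=\{u,v\}$ contribute to $\cross(\mu)$ the amount
\begin{align*}
&\pi_j\Big(\mu[A_{v,j}\wedge\neg P_{v,e_j}]+\mu[\neg A_{v,j+1}\wedge\neg P_{u,e_j}]\Big)\\
&\qquad=\pi_j\Big(\mu[A_{v,j}]-\mu[P_{v,e_j}]+1-\mu[A_{v,j+1}]-\mu[P_{u,e_j}]\Big)\\
&\qquad=\pi_j\big(\pi_j-x_{e_j}+s_{e_j}\big)\ \le\ 2(\pi_j-x_{e_j})+x_{e_j}s_{e_j}.
\end{align*}
The first triple of $v$ contributes $\pi_0^2\le\pi_0$. Summing over $v$, and using \eqref{eq:deficiency} and Claim~\ref{clm:quadratic}, we obtain
\[
\cross(\mu)\le2\sum_v(1-x(v))+2\sum_e x_es_e\le4\sum_v(1-x(v))\le4\cost(\mu).\qedhere
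\]
\end{proof}

\subsection{The approximation guarantees}

Given Proposition~\ref{prop:tame}, our main results follow.

\begin{theorem}\label{thm:delete}
Fix $\epsilon\in(0,1]$. On markets with $\Oh(n)$ agents, min-delete-super-stable-matching has a deterministic $\Oh(n^\epsilon)$-approximation in time $2^{(\log n)^{\Oh(1/\epsilon)}}$. It also has a deterministic $(\log n)^{\Oh(1/\epsilon)}$-approximation in time $2^{\Oh(n^\epsilon)}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rounding} with $\kappa=4$ to the system of Section~\ref{sec:encoding}, which has $N=\Oh(n^2)$ variables. By Lemma~\ref{lem:encoding}, we obtain the factor $(\log n)^{\Oh(T)}$ in time $n^{\Oh(KT)}$, where $T=\Oh(1+\log n/\log K)$.

For the first statement, take $K=\lceil(\log n)^{c/\epsilon}\rceil$ for a sufficiently large absolute constant $c$. The factor is then at most $n^{\epsilon/2}(\log n)^{\Oh(1)}$. For the second, take $K=\lceil n^{\epsilon/2}\rceil$, so that $T=\Oh(1/\epsilon)$. Both choices satisfy $K\ge(144r)^4$ once $n$ exceeds a constant, and smaller markets can be solved by enumeration.
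\end{proof}

The passage from deletion to blocking pairs is the one proposed in \cite{ml18}.

\begin{theorem}\label{thm:minimax}
Fix $\epsilon\in(0,1]$. For every $\delta$ and arbitrary strict partial orders, $\delta$-minimax-matching has a deterministic $\Oh(n^{1+\epsilon})$-approximation in time $2^{(\log n)^{\Oh(1/\epsilon)}}$. It also has a deterministic $n(\log n)^{\Oh(1/\epsilon)}$-approximation in time $2^{\Oh(n^\epsilon)}$.
\end{theorem}

\begin{proof}
Let an optimal matching have $k$ super-blocking pairs. For each of them, remove the matching edge at its man. What remains is internally super-stable and has at most $2k$ uncovered agents.

Let $\rho$ be either factor in Theorem~\ref{thm:delete}. That theorem yields an internally super-stable matching with at most $2\rho k$ uncovered agents. Equally many of them are men and women, so we can match them to each other arbitrarily. Every super-blocking pair of the resulting perfect matching contains one of these agents. Hence there are at most $2\rho kn$ such pairs.
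\end{proof}

\subsection{What about incomplete lists and roommates?}

Theorem~\ref{thm:delete} did not assume that the market is complete or bipartite. In an incomplete market, however, an agent should be allowed to stay single without being counted as deleted.

\begin{theorem}\label{thm:general}
Fix $\epsilon\in(0,1]$, and consider markets with $n$ agents and maximum degree $\Delta$. In deterministic time $2^{(\log n)^{\Oh(1/\epsilon)}}$ one can approximate
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the minimum size of a set $D$ such that $G-D$ has a super-stable matching, not necessarily perfect, within a factor $\Oh(n^\epsilon)$;
\item the minimum number of super-blocking pairs of a matching within a factor $\Oh(\Delta n^\epsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take two disjoint copies of $G$, and join each agent $v$ to its twin $v'$ by an edge that both rank strictly last. Suppose that $G-D$ has a super-stable matching. Use it in both copies, and match each single agent outside $D$ to its twin. This gives an internally super-stable matching with $2|D|$ uncovered agents.

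Conversely, take any internally super-stable matching of the doubled market, and let $D'$ be its set of uncovered agents in the first copy. Its edges inside that copy form a super-stable matching of $G-D'$. So Theorem~\ref{thm:delete} gives (i), with the loss of a factor $2$.

For (ii), take a matching with $k$ super-blocking pairs. Delete one endpoint of each such pair, together with that endpoint's partner if there is one. This gives a solution to (i) of size at most $2k$. We can thus find a set $D'$ of size $\Oh(n^\epsilon k)$ and a super-stable matching of $G-D'$. In $G$, every super-blocking pair of this matching meets $D'$.
\end{proof}

\section{Can we do better when less information is missing?}

We return to marriage instances. In this section we show that the better of Theorem~\ref{thm:minimax} and arbitrary tie-breaking is essentially optimal at every polynomial scale of $\delta$.

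\begin{theorem}\label{thm:tradeoff}
Fix rational numbers $\alpha\in[0,3)$ and $\epsilon>0$. Let $\delta=n^{-\alpha}$ and $\gamma=\min\{1,3-\alpha\}$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\delta$-minimax-matching has a quasi-polynomial-time $\Oh(n^{\gamma+\epsilon})$-approximation.
\item It is NP-hard to approximate within $n^{\gamma-\epsilon}$. This holds even if the men have strict lists and each woman has at most one tie, of length two, at the top of her list.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), compute a stable matching of an arbitrary completion. In each of its super-blocking pairs, some endpoint finds the other incomparable with his or her partner. Different pairs use different missing comparisons, so there are at most $\delta n^3$ of them. This is the first bound of \cite{ml18}. Return the better of this matching and the one from Theorem~\ref{thm:minimax}. The latter is optimal when the optimum is $0$.

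For (ii), we reduce from Vertex Cover \cite{karp72}. Let $H$ be a graph on the vertices $1,\dots,s$, where $s\ge2$, and let $k_0\le s$ be the budget. We may assume that $\epsilon<\gamma$. Put
\[
n=s^{\lceil9/\epsilon\rceil},\qquad y=\lfloor n^\gamma/(4s^2)\rfloor.
\]
The instance has the following agents.
\begin{itemize}[itemsep=1pt]
\item There are \emph{selector} men $m_1,\dots,m_s$ and women $w_1,\dots,w_s$. The first $k_0$ selectors are \emph{high}, and the others are \emph{low}.
\item Each edge $\{i,j\}$ of $H$, with $i<j$, has its own \emph{cycle} men $z_1,\dots,z_{2y}$ and women $t_1,\dots,t_{2y}$, with indices modulo $2y$. The agents introduced so far form the \emph{core}.
\item For $1\le b\le2y$ there are men $h_b,p_b$ and women $g_b,q_b$.
\item The agents above number at most $s+ys^2+4y\le3ys^2\le n$ on each side. We add man--woman pairs until each side has $n$ agents.
\end{itemize}
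Each man has a \emph{short list}. The short list of an added man is his own added woman, and the other short lists are shown in Figure~\ref{fig}. A man's full list consists of his short list, then those of $g_1,\dots,g_{2y}$ not yet listed, and then all other women. Any order left unspecified is strict and arbitrary.

\begin{figure}[t]
\small
\hrule\smallskip
\begin{minipage}[t]{0.46\textwidth}
\centering\underline{Men (short lists)}
\begin{align*}
m_i&: w_1\succ\dots\succ w_s\\
z_b&: t_b\succ w_i\succ t_{b+1}\quad(b\le y)\\
z_b&: t_{b+1}\succ w_j\succ t_b\quad(b>y)\\
h_b&: g_b\succ q_b\\
p_b&: q_b
\end{align*}
\end{minipage}
\hfill
\begin{minipage}[t]{0.52\textwidth}
\centering\underline{Women}
\begin{align*}
w_i&: \text{high}\succ\text{cycle men}\succ\text{low}\succ[\cdots]\\
t_b&: z_{b-1}\succ z_b\succ[\cdots]\quad(b\le y)\\
t_b&: z_b\succ z_{b-1}\succ[\cdots]\quad(b>y)\\
g_b&: [\cdots]\succ h_b\\
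q_b&: (h_b,p_b)\succ[\cdots]
\end{align*}
\end{minipage}
\smallskip\hrule
\caption{The instance for Theorem~\ref{thm:tradeoff}(ii). The rows for $z_b$ and $t_b$, where $1\le b\le 2y$, refer to the edge $\{i,j\}$. Parentheses denote a tie, and $[\cdots]$ denotes all remaining men.}\label{fig}
\end{figure}

Exactly $2y$ comparisons are missing. The amount of missing information is therefore at most $4y/n^3\le n^{\gamma-3}\le\delta$.

The short lists between the $z_b$ and the $t_b$ of one edge form a cycle. It has exactly two perfect matchings: the \emph{straight} one, with pairs $\{z_b,t_b\}$, and the \emph{shifted} one, with pairs $\{z_b,t_{b+1}\}$.

\begin{claim}\label{clm:yes}
If $H$ has a vertex cover of size at most $k_0$, then some perfect matching has at most $2s^2$ super-blocking pairs.
\end{claim}

\begin{proof}
Extend the cover to size $k_0$. Match its women to the high selectors, and the other $w_i$ to the low selectors. For an edge $\{i,j\}$, use the shifted matching if $i$ is in the cover, and the straight matching otherwise. Give every man outside the core his first choice.

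Every man is matched within his short list, so only pairs from short lists can be super-blocking. The selectors account for at most $s^2$ of them. In a shifted cycle, only the men $z_b$ with $b\le y$ miss their first choice. They are not wanted by $t_b$, who has her first choice, or by $w_i$, who has a high selector. In a straight cycle, the same reasoning with $w_j$ leaves only the pair $\{z_{2y},t_1\}$. The total is at most $s^2+\binom s2\le2s^2$.
\end{proof}

\begin{claim}\label{clm:no}
If some perfect matching has fewer than $y$ super-blocking pairs, then $H$ has a vertex cover of size $k_0$.
\end{claim}

\begin{proof}
Suppose that $h_b$ is not matched to $g_b$. Then neither $h_b$ nor $p_b$ has a partner better than $q_b$. At least one of them is not matched to $q_b$, and he forms a super-blocking pair with her. This can happen for fewer than $y$ values of $b$. Hence more than $y$ of the women $g_b$ are matched to their last choice $h_b$.

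A man matched below all the $g_b$ would form a super-blocking pair with each of these women. So every man is matched within his short list or to some $g_b$. In particular, each core woman is matched to a core man who has her on his short list. The core has equally many men and women, so all core men are matched in this way.

The selectors therefore take all of $w_1,\dots,w_s$, and every cycle is straight or shifted. If the cycle of $\{i,j\}$ is shifted, then $y$ of its men prefer $w_i$ to their partners, so $w_i$ must have a high selector. If it is straight, the same holds for $w_j$. The vertices whose women have high selectors thus form a vertex cover.
\end{proof}

Since $n^\gamma\ge n^\epsilon\ge s^9>16s^4$, we have $y\ge n^\gamma/(8s^2)$. The gap between Claims~\ref{clm:yes} and~\ref{clm:no} is
\[
\frac{y}{2s^2}\ge\frac{n^\gamma}{16s^4}>n^{\gamma-\epsilon}.
\]
The reduction takes polynomial time, which proves (ii).
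\end{proof}

\section{Conclusion}

We have determined the approximation exponent of robust stable marriage for quasi-polynomial-time algorithms, assuming that NP has no such algorithms. When at most about $n$ comparisons are missing in the whole market, arbitrary tie-breaking is essentially optimal. Beyond that point the exponent stays at $1$, no matter how much more information is withheld and whether the reports are rankings with ties or general partial orders.

The main question that remains is whether a polynomial-time algorithm can achieve the factor $n^{1+\epsilon}$. Our rounding uses polylogarithmically many levels of the Sherali--Adams hierarchy, and we do not know how to avoid them. It would also be interesting to know whether the deletion problem has a polylogarithmic approximation in quasi-polynomial time, which we obtain only in time $2^{\Oh(n^\epsilon)}$.

\begin{thebibliography}{99}
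\small
\bibitem{abr05} D.~J. Abraham, P.~Bir\'o and D.~F. Manlove. ``Almost stable'' matchings in the roommates problem. In \emph{WAOA}, 2005.
\bibitem{abs15} S.~Arora, B.~Barak and D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{Journal of the ACM} 62(5), 2015.
\bibitem{aziz16} H.~Aziz, P.~Bir\'o, S.~Gaspers, R.~de Haan, N.~Mattei and B.~Rastegari. Stable matching with uncertain linear preferences. In \emph{SAGT}, 2016.
\bibitem{brs11} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem{bl85} M.~Ben-Or and N.~Linial. Collective coin flipping, robust voting schemes and minima of Banzhaf values. In \emph{FOCS}, 1985.
\bibitem{biro10} P.~Bir\'o, D.~F. Manlove and S.~Mittal. Size versus stability in the marriage problem. \emph{Theoretical Computer Science} 411, 2010.
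\bibitem{bcr15} J.~Brown-Cohen and P.~Raghavendra. Combinatorial optimization algorithms via polymorphisms. arXiv:1501.01598, 2015.
\bibitem{chen25} J.~Chen, S.~Roy and S.~Simola. FPT-approximability of stable matching problems. arXiv:2508.10129, 2025.
\bibitem{dru13} J.~Drummond and C.~Boutilier. Elicitation and approximately stable matching with partial preferences. In \emph{IJCAI}, 2013.
\bibitem{feder92} T.~Feder. A new fixed point approach for stable networks and stable marriages. \emph{Journal of Computer and System Sciences} 45, 1992.
\bibitem{fim07} T.~Fleiner, R.~W. Irving and D.~F. Manlove. Efficient algorithms for generalized stable marriage and roommates problems. \emph{Theoretical Computer Science} 381, 2007.
\bibitem{gale62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 1962.
\bibitem{hamada16} K.~Hamada, K.~Iwama and S.~Miyazaki. The hospitals/residents problem with lower quotas. \emph{Algorithmica} 74, 2016.
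\bibitem{hst20} S.~B. Hopkins, T.~Schramm and L.~Trevisan. Subexponential LPs approximate Max-Cut. In \emph{FOCS}, 2020.
\bibitem{hg21} C.~Hu and V.~K. Garg. Characterization of super-stable matchings. arXiv:2105.09602, 2021.
\bibitem{irv94} R.~W. Irving. Stable marriage and indifference. \emph{Discrete Applied Mathematics} 48, 1994.
\bibitem{kam24} N.~Kamiyama. Modifying an instance of the super-stable matching problem. arXiv:2402.11918, 2024.
\bibitem{karp72} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{kt02} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{Journal of the ACM} 49(5), 2002.
\bibitem{ml18} V.~Menon and K.~Larson. Robust and approximately stable marriages under partial information. arXiv:1804.09156, 2018.
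\bibitem{rt12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{ras14} B.~Rastegari, A.~Condon, N.~Immorlica, R.~Irving and K.~Leyton-Brown. Reasoning about optimal stable matchings under partial information. In \emph{EC}, 2014.
\bibitem{rrv93} A.~E. Roth, U.~G. Rothblum and J.~H. Vande Vate. Stable matchings, optimal assignments, and linear programming. \emph{Mathematics of Operations Research} 18, 1993.
\bibitem{sa90} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM Journal on Discrete Mathematics} 3, 1990.
\bibitem{tan90} J.~J.~M. Tan. A maximum stable matching for the roommates problem. \emph{BIT} 30, 1990.
\bibitem{ts98} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Mathematics of Operations Research} 23, 1998.
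\end{thebibliography}

\end{document}
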